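\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\mathrm p^{\mathrm v}}
\newcommand{\Defor}{\mathsf{Def}_U(C)}

\begin{document}

\title{Equivalences of non-compact coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact coisotropic submanifold of a symplectic manifold, Sch\"atz and Zambon identified Hamiltonian and symplectic isotopies with the gauge-equivalences and the extended gauge-equivalences of the Oh--Park $L_\infty$-algebra. We determine exactly when these identifications hold without compactness. Each holds if and only if no proper curve is tangent to the complement of the characteristic distribution that defines the local model. If such a curve exists, every gauge-equivalence class contains continuum many submanifolds with pairwise non-diffeomorphic characteristic foliations. We also show that the identification for Poisson isotopies, which they left open, holds for compact submanifolds transverse to the symplectic leaves and fails in general.
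\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The graphs of two closed one-forms on a manifold $C$ are Hamiltonian isotopic through graphs in $T^*C$ precisely when the forms are cohomologous. Here $C$ need not be compact. If $C$ is a coisotropic submanifold rather than a Lagrangian one, the de Rham complex has to be replaced by the $L_\infty$-algebra of Oh and Park \cite{OP,CF}. Its Maurer--Cartan elements are the coisotropic sections of a local model of the ambient manifold \cite{SZ1}. The main result of Sch\"atz and Zambon in \cite{SZ2} is that, for \emph{compact} $C$,
\begin{align*}
\frac{\{\text{coisotropic sections}\}}{\text{Hamiltonian isotopies}}&\cong\frac{\{\text{Maurer--Cartan elements}\}}{\text{gauge-equivalences}},\\[1ex]
\frac{\{\text{coisotropic sections}\}}{\text{symplectic isotopies}}&\cong\frac{\{\text{Maurer--Cartan elements}\}}{\text{extended gauge-equivalences}}.
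\end{align*}
Their work does not decide whether compactness is needed, nor whether the second identification extends to fibrewise entire Poisson structures. We answer both questions.

The local model depends on a complement $G$ to the characteristic distribution of $C$. We call $G$ \emph{confining} if no proper curve $[0,\infty)\to C$ is tangent to it. Our main result, Theorem \ref{thm:main}, states that for $C$ of positive codimension
\begin{center}
\emph{each of the two identifications holds if and only if $G$ is confining.}
\end{center}
The condition covers compact submanifolds, Lagrangian submanifolds, and every $C$ for which $G$ is a foliation with compact leaves. When it is violated, every gauge-equivalence class breaks up into continuum many symplectic isotopy classes, however thin the local model is. It follows that the identifications hold for all local models of a connected $C$ if and only if $C$ is compact or Lagrangian (Corollary \ref{cor:allG}).

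Sufficiency of the condition is a short observation, and most of the paper concerns necessity. Starting from a proper curve tangent to $G$, we build a properly embedded tree $A\subset C$ with a four-valent vertex. We push $A$ to infinity by infinitely many Hamiltonian isotopies, during which the coisotropic submanifold remains a graph. The limit is a gauge-equivalence, and it replaces the pre-symplectic manifold $C$ by $C\setminus A$ (Proposition \ref{prop:excision}). The characteristic foliation of $C\setminus A$ remembers the cross-ratio of the four edges, while a single foliation can remember only countably many cross-ratios.

In Appendix \ref{app} we turn to Poisson isotopies. We exhibit a polynomial Poisson structure and a compact $C$ for which they are not described by extended gauge-equivalences (Theorem \ref{thm:poisson}). On the other hand, the description is valid in the standard model around a compact coisotropic submanifold that is transverse to the symplectic leaves (Proposition \ref{prop:dirac}).

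\medskip
\noindent{\bf Organization of the paper:}
Section \ref{sec:setting} fixes the setting and recalls the results of \cite{SZ2}. Section \ref{sec:confining} treats confining complements. Section \ref{sec:rays} constructs the trees, and Section \ref{sec:excision} removes them. In Section \ref{sec:main} we distinguish the resulting foliations and prove the main theorem. Appendix \ref{app} depends only on the first two sections.

\medskip
\noindent{\bf Comparison with the literature:}
L\^e, Oh, Tortorella and Vitagliano \cite{LOTV} obtained the first identification independently, for compact coisotropic submanifolds of Jacobi manifolds. As recorded in \cite{SZ2}, an early version of their paper stated it without compactness. Geudens and Zambon \cite{GZ} treat Lagrangian submanifolds in the singular locus of a log-symplectic manifold. In the non-compact case, \cite[Remark 3.20]{SZ2} covers Lagrangian submanifolds, and \cite[Remark 3.16]{SZ2} shows that a lemma used in the compact case fails. The latter does not exclude that some other Hamiltonian isotopy realizes a given gauge-equivalence.

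The idea of pushing a ray or a tree to infinity by Hamiltonian flows comes from the work on symplectic excision of Tang \cite{T}, Stratmann \cite{St}, and Karshon and Tang \cite{KT}. In particular, Stratmann uses a sequence of flows that stabilizes on compact sets, as we do. In those papers the excision does not change the symplectomorphism type. Here it changes the pre-symplectic manifold, and we must in addition keep a submanifold graphical inside a prescribed neighbourhood. The example in Appendix \ref{app} rests on Euler's classical divergent series.

\section{The local model and its equivalence relations}\label{sec:setting}

We collect the definitions and results from \cite{SZ2} that are used later. Manifolds are smooth, second countable and without boundary.

\subsection{Coisotropic sections}

\begin{remark}
Let $\omega_C$ be a closed two-form of constant rank on $C$, with kernel $K$. A complement $G$ to $K$ identifies $E:=K^*$ with the annihilator $G^\circ$, and so gives an inclusion $j\colon E\to T^*C$. With $\pi\colon E\to C$ the projection, the form
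$$\Omega=\pi^*\omega_C+j^*\omega_{T^*C}$$
is symplectic near the zero section. By Gotay's theorem \cite{Go}, if $C$ is a coisotropic submanifold of a symplectic manifold which induces $\omega_C$, then a neighbourhood of $C$ is symplectomorphic to a neighbourhood of the zero section in $(E,\Omega)$, by a map that is the identity on $C$.

A tensor is \emph{fibrewise entire} if its coefficients are given by convergent power series on each fibre. The inverse of $\Omega$ has this property on a small enough tubular neighbourhood \cite[Corollary 2.7]{SZ1}.
\end{remark}

Outside the appendix we work with the following data. Connectedness is no restriction, since all the relations below can be checked on each component.
\begin{center}
\fbox{\parbox{11.8cm}{\centering
$(C,\omega_C)$ is a connected pre-symplectic manifold,\\
$TC=K\oplus G$, where $K=\ker\omega_C$ has rank $k\ge1$ and $G$ has rank $2m$,\\
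$U\subset E$ is a tubular neighbourhood of the zero section on which\\ $\Omega$ is symplectic, with fibrewise entire inverse.}}
\end{center}

Let $\Defor$ be the set of sections of $U$ with coisotropic graph. For $s\in\Defor$ we write $\omega_s:=s^*\Omega$ and $K_s:=\ker\omega_s$, and we denote by $\FF_s$ the foliation tangent to $K_s$. Vectors and curves tangent to $G$ are called \emph{horizontal}. We put $V:=\ker d\pi$.

\begin{lemma}\label{lem:basic}
We have $V^\perp=(d\pi)^{-1}(G)$, and $TC=K_s\oplus G$ for all $s\in\Defor$.
\end{lemma}

\begin{proof}
A local frame $\kappa_i$ of $G^\circ$ gives fibre coordinates $p_i$ in which $\Omega=\pi^*\omega_C-d(\sum p_i\,\pi^*\kappa_i)$. Hence $\iota_{\partial_{p_i}}\Omega=-\pi^*\kappa_i$, which proves the first claim. Along $S=\gr(s)$ we have $TU=TS\oplus V$, so $TU=TS^\perp\oplus V^\perp$. Since $TS^\perp=ds(K_s)$, the second claim follows.
\end{proof}

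\subsection{The comparison problem}

Let $\pr_s$ be the projection of $TU|_{\gr(s)}$ onto $V$ along $T\gr(s)$. For a family of sections $s_t$ and of vector fields $X_t$, $t\in[0,1]$, consider the equation
\begin{equation}\label{eq:gauge}
\partial_ts_t=\pr_{s_t}(X_t).
\end{equation}
Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=dH$; the sign plays no role.

\begin{definition}\label{def:rel}
Two elements $s_0,s_1\in\Defor$ are
\begin{enumerate}
\item {\bf Hamiltonian} (respectively {\bf symplectic}) {\bf equivalent} if they are joined by a smooth path $s_t\in\Defor$ such that some Hamiltonian (respectively symplectic) isotopy, defined near $\gr(s_0)$, maps $\gr(s_0)$ onto $\gr(s_t)$ for all $t$;
\item {\bf gauge-equivalent} if they are joined by a smooth path $s_t\in\Defor$ which solves \eqref{eq:gauge} with $X_t=X_{\pi^*f_t}$ for a smooth family $f_t\in C^\infty(C)$; we call $(s_t,f_t)$ a {\bf gauge path};
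\item {\bf extended gauge-equivalent} if they are joined by a smooth path $s_t\in\Defor$ which solves \eqref{eq:gauge} for a smooth family $X_t$ of fibrewise entire symplectic vector fields on $U$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:MC}
The map $s\mapsto-s$ identifies $\Defor$ with the Maurer--Cartan elements of the Oh--Park algebra that lie in $-U$. Under this map, (2) and (3) are the algebraic relations of the same names \cite[Propositions 3.11 and 4.14]{SZ2}. We require the whole path to consist of coisotropic sections, that is, of Maurer--Cartan elements. For compact $C$ this follows from \eqref{eq:gauge}.

Gauge-equivalence implies extended gauge-equivalence. If $s_0$ and $s_1$ are symplectic equivalent, then $(C,\omega_{s_0})\cong(C,\omega_{s_1})$, so the foliations $\FF_{s_0}$ and $\FF_{s_1}$ are diffeomorphic.
\end{remark}

\begin{theorem}[Sch\"atz--Zambon {\cite[3.18, 3.21, 4.16, 4.18]{SZ2}}]\label{thm:SZ}
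Hamiltonian equivalence implies gauge-equivalence. More precisely, if the flow of $X_{H_t}$ maps $\gr(s_0)$ onto $\gr(s_t)$, then $(s_t,H_t\circ s_t)$ is a gauge path. Symplectic equivalence implies extended gauge-equivalence. If $C$ is compact, both implications can be reversed.
\end{theorem}

The problem we solve is:
\begin{center}
\emph{For which $C$, $G$ and $U$ can the implications be reversed?}
\end{center}

\section{Confining complements}\label{sec:confining}

In this section we introduce the condition that replaces compactness and show that it is sufficient.

\begin{definition}
The complement $G$ is {\bf confining} if no smooth horizontal curve $[0,\infty)\to C$ is proper.
\end{definition}

\begin{example}\label{ex:confining}
The condition holds if $C$ is compact, and also if $G=0$, which is the Lagrangian case. It holds if $G$ is involutive with relatively compact leaves. For instance, $C$ can be the product of a closed symplectic manifold $B$ with an arbitrary manifold, and $G=TB$.
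\end{example}

\begin{proposition}\label{prop:suff}
If $G$ is confining, then gauge-equivalence implies Hamiltonian equivalence, and extended gauge-equivalence implies symplectic equivalence.
\end{proposition}

\begin{proof}
Let $s_t\in\Defor$ solve \eqref{eq:gauge} with $X_t$ symplectic. As in \cite[Remark 4.15]{SZ2}, define symplectic vector fields $X_t'$ by
$$\iota_{X'_t}\Omega=\pi^*s_t^*(\iota_{X_t}\Omega).$$
If $X_t=X_{\pi^*f_t}$, then $X_t'=X_t$. In any case $X_t-X_t'$ is symplectically orthogonal to $\gr(s_t)$, hence tangent to it. So \eqref{eq:gauge} also holds for $X'_t$, and can be written as
\begin{equation}\label{eq:Y}
X_t'\circ s_t=\partial_ts_t+ds_t(Y_t),\qquad Y_t:=d\pi(X'_t\circ s_t).
\end{equation}
Thus $s_t(y(t))$ is an integral curve of $X_t'$ whenever $y(t)$ is one of $Y_t$.

Since $X'_t$ takes values in $V^\perp$, the vector field $Y_t$ is horizontal by Lemma \ref{lem:basic}. An integral curve of $Y_t$ that cannot be continued to all of $[0,1]$, forwards or backwards, eventually leaves every compact set. After reparametrization it would be a proper horizontal curve. Therefore $Y_t$ generates an isotopy of $C$. It follows that the flow of $X'_t$ exists up to time $1$ on $\gr(s_0)$, hence on a neighbourhood of it, and maps $\gr(s_0)$ onto $\gr(s_t)$.
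\end{proof}

A simple example shows that some hypothesis is needed.

\begin{example}
Take $C=(-1,1)^2\times\RR$ with coordinates $(x,y,q)$, and $U=C\times\RR$ with $\Omega=dx\wedge dy+dq\wedge dp$. For $f=-qx$ we have $X_{\pi^*f}=q\partial_y+x\partial_p$, so the sections $s_t$ given by $p=tx$ form a gauge path. The leaf space of $\omega_{s_0}$ is a square of area $4$. The leaf space of $\omega_{s_1}=dx\wedge d(y-q)$ is the strip $(-1,1)\times\RR$, whose area is infinite. Hence $s_0$ and $s_1$ are not symplectic equivalent.
\end{example}

In general the leaf space is not a manifold and $U$ may be very thin, so a different construction is required.

\section{Horizontal rays and brooms}\label{sec:rays}

We show that a complement which is not confining contains properly embedded trees. An \emph{arc} is a smooth embedding of a compact interval, and a \emph{ray} is a proper smooth embedding of $[0,\infty)$. We fix a complete Riemannian metric on $C$.

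\subsection{Technical lemmata}

Let $s\in\Defor$. A \emph{foliated chart} for $\FF_s$ is a chart $T\times D\subset\RR^{2m}\times\RR^k$, with coordinates $(w,q)$ and with $D$ a ball, whose plaques are the sets $\{w\}\times D$. We refer to $w$ as the \emph{projection}. By Lemma \ref{lem:basic}, $G$ is given in such a chart by an equation $dq=a(w,q)\,dw$. Hence curves in $T$ have local horizontal lifts.

\begin{lemma}\label{lem:chart}
Let $b\colon J\to C$ be a horizontal arc. There is a foliated chart for $\FF_s$ containing $b(J)$, with coordinates $w=(x,\xi,z)\in\RR\times\RR\times\RR^{2m-2}$ and $q$, such that
\begin{enumerate}
\item $b(x)=(x,0,0,0)$ for $x\in J$;
\item $\omega_s=dx\wedge d\xi+\omega_0$, with $\omega_0$ the standard symplectic form in the variables $z$;
\item $\partial_x$ is horizontal along $\{\xi=z=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Thicken $b$ to a submanifold $T$ complementary to $K_s$. Then $T$ is symplectic, and $b$ is an isotropic arc in it with trivial symplectic normal bundle. The isotropic neighbourhood theorem \cite{W} provides Darboux coordinates $(x,\xi,z)$ on $T$ near $b$. A leafwise exponential map extends them to a foliated chart satisfying (1). It satisfies (2) because $\omega_s$ is closed with kernel $K_s$.

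On the submanifold $\{\xi=z=0\}$ the distribution $G$ cuts out a line field, which is transverse to the plaques and has $b$ as an integral curve. To achieve (3), replace $q$ by functions of $(x,q)$ that are constant along the integral curves, and shrink the chart.
\end{proof}

\begin{remark}\label{rem:slide}
For small $r>0$ we call $\{x\in J,\ \xi=z=0,\ |q|\le r\}$ a \emph{strip} along $b$. The lines $q=\mathrm{const}$ in it are horizontal arcs. Passing from $b$ to one of them will be called \emph{sliding} $b$. Every point of the plaque through the endpoint of $b$ which is close enough to that endpoint is the endpoint of a slide of $b$, and this slide is $C^\infty$-close to $b$. Going backwards arc by arc, we can slide a finite concatenation of horizontal arcs in the same way.
\end{remark}

\begin{lemma}\label{lem:transversal}
Let $b_0,\dots,b_3$ be horizontal arcs starting at a point $o$, with pairwise linearly independent initial velocities. Near $o$ they lie in a submanifold complementary to $K_s$.
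\end{lemma}

\begin{proof}
Take a foliated chart centred at $o$. The horizontal lifts through $o$ of the radial lines sweep out the graph of a smooth function of $w$. After subtracting this function from $q$ we have $a(w,0)w=0$, and in particular $a(0,0)=0$. Write $b_i(u)=(w_i(u),q_i(u))$. Since $w_i'(u)=w_i(u)/u+O(u)$, we get
$$q_i'=a(w_i,q_i)\,w_i'=O(u^2)+O(|q_i|),$$
so $q_i(u)=O(u^3)$.

Choose functions $\ell_j(w)$ that vanish along $w_j$ and satisfy $d\ell_j(w_i'(0))\neq0$ for $i\ne j$. The product $L_i=\prod_{j\neq i}\ell_j$ vanishes along $w_j$ for $j\ne i$, and it vanishes to order exactly three at $u=0$ along $w_i$. So $q_i/(L_i\circ w_i)$ is smooth near $u=0$ and equals $g_i\circ w_i$ for some smooth $g_i(w)$. The graph of $\sum_i g_iL_i$ contains the four germs.
\end{proof}

\subsection{Existence of rays}

A horizontal curve cannot in general be perturbed with both endpoints fixed. In the next proof we therefore correct all errors by sliding the part of the curve that has already been built.

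\begin{proposition}\label{prop:ray}
If $G$ is not confining, then $C$ contains a horizontal ray.
\end{proposition}

\begin{proof}
Let $c$ be a proper horizontal curve. Its existence forces $m\geq1$. We use the foliation of the zero section. A \emph{chain} is a sequence of horizontal arcs, each starting where the previous one ends. It is \emph{generic} if any two of its arcs have linearly independent velocities at every common point. For finite chains this is a $C^1$-open condition.

\emph{Step 1: there is an infinite, locally finite, generic chain.}
Choose $0=t_0<t_1<\dots$ tending to infinity, and foliated charts $Q_n$ of diameter at most $1$ that contain $c([t_n,t_{n+1}])$. Suppose we have a finite generic chain $\mathcal C_n$ ending at $c(t_n)$; for $n=0$ it is empty.

Approximate the projection of $c|_{[t_n,t_{n+1}]}$ by a polygon with the same endpoints and at least three edges, so that the derivatives are $L^1$-close. Lift the polygon horizontally, backwards from $c(t_{n+1})$. By Gronwall's inequality the lift is uniformly close to $c$. It therefore starts in the plaque of $c(t_n)$, as near to $c(t_n)$ as we wish. Slide $\mathcal C_n$ so that it ends at this point, and append the lifted edges to obtain $\mathcal C_{n+1}$.

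For almost all positions of the inner vertices, no two edges are parallel and no edge is tangent to the projection of $\mathcal C_n\cap Q_n$. Indeed, this projection consists of countably many immersed curves $\alpha$. A line through a given point $w_0$ that is tangent to $\alpha$ is either one of countably many tangent lines at $w_0$, or a critical value of
$$t\mapsto[\alpha(t)-w_0]\in\RR P^{2m-1}.$$
Each edge has a free vertex, so the claim follows from the theorems of Sard and Fubini. A small slide does not change the projection of $\mathcal C_n$ near the lifted polygon. Hence $\mathcal C_{n+1}$ can be made generic.

If the sizes of the slides decrease fast enough, every arc converges in the $C^\infty$-topology and moves by less than $1$ in total, and the limiting chain $\beta_1,\beta_2,\dots$ is generic. It is locally finite because $c$ is proper.

\emph{Step 2: erasing loops.}
Let $y_0$ be the initial point of $\beta_1$. Given $y_n$, let $i_n$ be the largest index with $y_n\in\beta_{i_n}$. Follow $\beta_{i_n}$ from $y_n$ until it first meets the closed set $\bigcup_{i>i_n}\beta_i$, and call the meeting point $y_{n+1}$. This produces a proper, injective, horizontal curve $\gamma_0\colon[0,\infty)\to C$. We parametrize it so that it is an arc on each $[n,n+1]$. Its two velocities at each positive integer are linearly independent.

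\emph{Step 3: rounding corners.}
Suppose that $\gamma_{n-1}$ is a proper injective horizontal curve, which is an arc on $[0,n]$ and agrees with $\gamma_0$ on $[n-\frac12,\infty)$. In a foliated chart around $\gamma_{n-1}(n)$, choose a linear function of $w$ which is positive on both velocities. It has positive derivative along the curve on $[n-\ell,n+\ell]$, for some $\ell<\frac12$. Smooth the projected curve in a much shorter interval around $n$, keeping this derivative positive and changing the velocity little in $L^1$. Lift the result backwards from $\gamma_{n-1}(n+\ell)$, and continue it by a slide of $\gamma_{n-1}|_{[0,n-\ell]}$.

The new curve $\gamma_n$ is smooth and regular on $[0,n+1]$. It equals $\gamma_{n-1}$ on $[n+\frac\ell2,\infty)$. It is as close as we wish to $\gamma_{n-1}$, uniformly everywhere and in the $C^\infty$-topology on $[0,n-\frac\ell2]$. In particular it is injective on these two intervals. It is injective on $[n-\ell,n+\ell]$ because its projection is. Two parameters that do not lie in one of these three intervals differ by at least $\frac\ell2$, so their images are distinct by uniform closeness.

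If the successive changes are small enough, the $\gamma_n$ converge to a smooth horizontal curve that is an embedding on each $[0,n]$ and stays within distance $1$ of $\gamma_0$. This is a horizontal ray.
\end{proof}

\begin{definition}
A {\bf broom} is a set $A=\gamma\cup b_1\cup b_2\cup b_3\subset C$ of the following kind. The {\bf handle} $\gamma$ is a horizontal ray, and the {\bf bristles} $b_i\colon[0,1]\to C$ are horizontal arcs. The four curves start at the same point $o$, are otherwise disjoint, and have pairwise linearly independent initial velocities.

The broom has {\bf modulus} $\lambda$ if the four tangent lines at $o$ are coplanar and have cross-ratio $\lambda$ in some order.
\end{definition}

Every horizontal ray is the handle of a broom of any given modulus $\lambda\in(0,1)$. To see this, choose a plane in $G_o$ containing $\gamma'(0)$ and attach three short horizontal arcs in suitable directions.

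\section{Excision by gauge-equivalences}\label{sec:excision}

The goal of this section is to remove a broom from $(C,\omega_s)$ without leaving the gauge-equivalence class of $s$.

\subsection{Moves}

\begin{definition}
Let $N\subset C$ be open. A {\bf move} from $s$ to $s'$ supported in $N$ consists of a gauge path $(s_t,f_t)$ from $s$ to $s'$ and a diffeomorphism $\psi$ of $C$ with $\psi^*\omega_{s'}=\omega_s$. We require that $s_t=s$, $f_t=0$ and $\psi=\mathrm{id}$ outside a compact subset of $N$.
\end{definition}

\begin{remark}\label{rem:moves}
After reparametrizing time we may take the gauge path to be constant near both ends, so moves can be composed. All the conditions are local on $C$. Hence a move from $s$ supported in $N$ can also be applied to any $\tilde s\in\Defor$ that agrees with $s$ on $N$. Finally, a diffeomorphism with compact support in a foliated chart which preserves each plaque also preserves $\omega_s$. It is thus a move from $s$ to $s$.
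\end{remark}

\begin{lemma}\label{lem:push}
Let $s\in\Defor$, let $b\colon J\to C$ be a horizontal arc, and fix a strip of radius $r$ along $b$. Let $v$ be a smooth function supported in the interior of $J$, and let $\varphi$ be the time-one flow of $v\partial_x$. Consider the following subsets of the strip:
$$Z=\{x\in\supp v\},\qquad Z'=\{x\in\supp v,\ \tfrac r2\le|q|\le r\}.$$
For all open sets $N\supset Z$ and $N'\supset Z'$ there is a move from $s$ to some $s'$, supported in $N$, such that $\psi\circ b=b\circ\varphi$ and $s'=s$ outside $N'$.
\end{lemma}

\begin{proof}
We identify $C$ with $S=\gr(s)$. By Gotay's theorem, the chart of Lemma \ref{lem:chart} extends to coordinates $(w,q,p)$ on an open subset of $U$, in which
$$S=\{p=0\},\qquad\Omega=dx\wedge d\xi+\omega_0+\sum dq_i\wedge dp_i .$$
Let $\rho(q)$ be supported in $\{|q|\le r\}$ and equal to $1$ on $\{|q|\le\frac r2\}$. Let $\chi$ be supported in the unit ball of $\RR^{2m-1}$ and equal to $1$ near the origin. For small $\epsilon>0$ put
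$$h(w)=\xi\,v(x)\,\chi(\xi/\epsilon^2,z/\epsilon),\qquad H=h(w)\rho(q).$$
We multiply $H$ by a fixed cut-off function of $p$, equal to $1$ near $p=0$, so that it becomes a compactly supported function on $U$. Denote its flow by $\phi^t$, and the Hamiltonian flow of $h$ on $\RR^{2m}$ by $g^t$. Since $h=O(\epsilon^2)$ is conserved by $g^t$, for small $\epsilon$ and $t\in[0,1]$ we have
$$\phi^t(w,q,0)=\big(g^{t\rho(q)}(w),\,q,\,-t\,h(w)\nabla\rho(q)\big).$$
Thus $S_t:=\phi^t(S)$ agrees with $S$ outside the chart. Inside the chart it is the common zero set of the functions $F_j=p_j+t\,h\,\partial_j\rho$.

We claim that $S_t$ is transverse to $V$. Only points of $S_t$ with $w\in\supp h$ and $|q|\le r$ need to be checked, and these lie at distance $O(\epsilon)$ from $Z$. Near $Z$ the bundle $V$ has a frame $Y_1,\dots,Y_k$ with $Y_i(p_j)=\delta_{ij}$. Along the strip, $\partial_x$ is horizontal, so it lies in $V^\perp$ by Lemma \ref{lem:basic}. As $\iota_{\partial_x}\Omega=d\xi$, this says that $Y_i(\xi)=0$ on the strip. Hence $Y_i(\xi)=O(\epsilon)$ at the points in question. Moreover
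$$\partial_xh=O(\epsilon^2),\qquad\partial_\xi h=O(1),\qquad\partial_zh=O(\epsilon).$$
It follows that $Y_i(h)=O(\epsilon)$, and so $Y_i(F_j)=\delta_{ij}+O(\epsilon)$. This proves the claim for small $\epsilon$.

The maps $\psi_t=\pi\circ\phi^t\circ s$ are therefore local diffeomorphisms of $C$. They are the identity outside a compact set, so they are proper, and hence covering maps. Being homotopic to the identity, they are diffeomorphisms. Consequently $S_t$ is the graph of $s_t=\phi^t\circ s\circ\psi_t^{-1}$, and $(s_t,H\circ s_t)$ is a gauge path by Theorem \ref{thm:SZ}. Put $s'=s_1$ and $\psi=\psi_1$; then $\psi^*\omega_{s'}=\omega_s$.

The set $S_t\cap\supp H$ lies at distance $O(\epsilon)$ from $Z$, and $S_t\setminus S$ lies at distance $O(\epsilon)$ from $Z'$. This gives the assertions about $N$ and $N'$. Finally $X_H=v\partial_x$ along $b$, so $\psi\circ b=b\circ\varphi$.
\end{proof}

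\subsection{Pushing a broom to infinity}

\begin{lemma}\label{lem:step}
Let $s\in\Defor$ and let $A$ be a broom with handle $\gamma$. Let $N$ be an open neighbourhood of $A$, and $N^*$ a neighbourhood of $\gamma(1)$. There is a move from $s$, supported in $N$, whose diffeomorphism maps $A$ onto a broom with handle $\gamma([1,\infty))$ and with bristles in $N^*$.
\end{lemma}

\begin{proof}
For a small $\eta>0$, extend $\gamma$ to $[-\eta,\infty)$ and each $b_i$ to $[0,1+\eta]$. We can arrange that the extended curves are horizontal, embedded, contained in $N$, and meet only at $o$. Choose strips $\Sigma_i\subset N$ along the extended bristles, of radius $r$ so small that
\begin{equation}\label{eq:disjoint}
\Sigma_i\cap\gamma=\{o\},\qquad(\Sigma_i\cap\{x>0\})\cap\Sigma_j=\emptyset\quad\text{for }i\neq j.
\end{equation}
Away from $o$ this is possible by compactness. Near $o$ it holds because, in a foliated chart, $\Sigma_i$ has the same projection as $b_i$, and the projections of the four curves are embedded and meet only at one point.

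The set $R=\bigcup_i\Sigma_i\cap\{|q|\ge\frac r2\}$ is compact and disjoint from $\gamma$. Fix an open neighbourhood $N_0\subset N$ of the extended handle whose closure is disjoint from $R$. We construct three moves. The last one will be performed first.

\emph{Step 1: pushing along the handle.}
Apply Lemma \ref{lem:push} to $\gamma|_{[-\eta,2]}$, with $\varphi(0)=1$ and a sufficiently thin strip. We obtain a move from $s$ to some $s'$, supported in $N_0\setminus\gamma([2,\infty))$. Its diffeomorphism $\psi_1$ maps $\gamma([0,\infty))$ onto $\gamma([1,\infty))$.

\emph{Step 2: making the bristles horizontal again.}
Take a foliated chart for $\FF_{s'}$ that is centred at $\gamma(1)$, is contained in $N_0$, and meets $\gamma([1,\infty))$ only in a short initial segment. Apply Lemma \ref{lem:transversal} at $o$ and use that $\psi_1$ maps $\FF_s$ to $\FF_{s'}$. This shows that the germs of the curves $\psi_1\circ b_i$ and $\gamma|_{[1,\infty)}$ lie in a graph $q=h_1(w)$. The projections of these four germs have pairwise independent velocities. By the same lemma, their horizontal lifts through $\gamma(1)$ lie in a graph $q=h_2(w)$. We have $h_1=h_2$ along the projection of $\gamma|_{[1,\infty)}$, since this curve is already horizontal. Put
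$$\theta(w,q)=\big(w,\ q+\chi(w)\rho(q)\,(h_2-h_1)(w)\big),$$
where $\chi$ and $\rho$ are cut-off functions equal to $1$ near the origin. If the support of $\chi$ is small enough, $\theta$ is a diffeomorphism of each plaque. So it is a move from $s'$ to $s'$, and it fixes $\gamma([1,\infty))$ pointwise.

Set $\psi'=\theta\circ\psi_1$. There is $\delta\in(0,1)$ such that the arcs $\psi'\circ b_i|_{[0,\delta]}$ are horizontal and contained in $N^*$.

\emph{Step 3: shortening the bristles.}
Choose $v$ supported in $(0,1+\eta)$ whose time-one flow sends $1$ to $\delta$. Apply Lemma \ref{lem:push} to $s$ and each of the strips $\Sigma_i$, with $N'=C\setminus\overline{N_0}$. By \eqref{eq:disjoint} we can give the three moves disjoint supports in $N$, each avoiding the handle and the other two bristles. Their composition fixes the handle and maps $b_i([0,1])$ onto $b_i([0,\delta])$. It ends at a section that agrees with $s$ on $N_0$.

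By Remark \ref{rem:moves}, the moves of Steps 1 and 2 can be applied to this section. The total move takes $A$ onto $\gamma([1,\infty))\cup\bigcup_i\psi'(b_i([0,\delta]))$, which is a broom as required.
\end{proof}

\begin{proposition}\label{prop:excision}
Let $s\in\Defor$, let $A$ be a broom, and let $N$ be an open neighbourhood of $A$. There is $s'\in\Defor$, gauge-equivalent to $s$ and equal to $s$ outside $N$, such that $(C,\omega_{s'})$ is isomorphic to $(C\setminus A,\omega_s)$.
\end{proposition}

\begin{proof}
Choose open sets $N\supset O_0\supset O_1\supset\dots$ with intersection $A$. We construct sections $s^n$ and diffeomorphisms $\Psi_n$ with $\Psi_n^*\omega_{s^n}=\omega_s$, such that $A_n:=\Psi_n(A)$ is a broom with handle $\gamma([n,\infty))$. Start with $s^0=s$ and $\Psi_0=\mathrm{id}$. Given $s^n$ and $\Psi_n$, let
$$N_n=\Psi_n(O_n)\cap\{y:\operatorname{dist}(y,A_n)<1\}.$$
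Lemma \ref{lem:step} provides a move from $s^n$ to some $s^{n+1}$, supported in $N_n$, for which the new bristles lie within distance $1$ of $\gamma(n+1)$. With $\psi_n$ its diffeomorphism, put $\Psi_{n+1}=\psi_n\circ\Psi_n$. By induction $N_n\subset N$.

Since $\gamma$ is proper, every compact set meets only finitely many $N_n$. Run the $n$-th gauge path during the time interval $[1-\frac1{n+1},1-\frac1{n+2}]$. Over a compact subset of $C$, the resulting family $(s_t,f_t)$ is stationary, with $f_t=0$, for $t$ close to $1$. So it extends smoothly to $t=1$, and is a gauge path from $s$ to $s':=\lim s^n$.

For the same reason, the maps $\Psi_n^{-1}$ stabilize on every compact set. Their limit $e\colon C\to C$ is an injective local diffeomorphism with $e^*\omega_s=\omega_{s'}$. Each point lies outside $A_n$ for large $n$, so the image of $e$ misses $A$. Conversely, if $y\notin A$, then $y\notin O_n$ for large $n$, and so $\Psi_n(y)\notin N_n$. Hence $\Psi_n(y)$ is eventually equal to some $y'$, and $e(y')=y$. Thus $e$ is a diffeomorphism onto $C\setminus A$.
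\end{proof}

\section{Hamiltonian equivalence versus gauge-equivalence}\label{sec:main}

The foliation $\FF_s$ may already look as if many brooms had been removed from it. We deal with this by a counting argument.

\subsection{A countable invariant of foliations}

Let $(Y,\mathcal F)$ be a foliated manifold. A subset $Z\subset Y$ has a \emph{cross of modulus $\lambda$} at $y$ if, in a foliated chart $T\times D$ centred at $y$, its germ is that of $B\times D$ with $B$ as follows. The set $B$ is a union of four arcs that start at the origin and are otherwise disjoint. Their tangent lines at the origin are distinct and coplanar, and have cross-ratio $\lambda$ in some order.

For a compact set $F\subset Y$, let $\mathcal E(F)$ be the union of those leaves of $\mathcal F|_{Y\setminus F}$ that are not relatively compact in $Y$.

\begin{definition}
The set $\Lambda(Y,\mathcal F)$ consists of all numbers $\lambda$ with the following property. There are a point $y$, a compact set $F_0$ and an open set $W\supset F_0$ such that $\mathcal E(F)$ has a cross of modulus $\lambda$ at $y$ for every compact $F$ with $F_0\subset F\subset W$.
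\end{definition}

Diffeomorphic foliations clearly have the same set $\Lambda$.

\begin{lemma}\label{lem:countable}
The set $\Lambda(Y,\mathcal F)$ is countable.
\end{lemma}

\begin{proof}
Suppose that $Z$ has a cross at $y$. The four lines are determined by the tangent cone of $Z$ at $y$, taken modulo $T_y\mathcal F$. So at most six moduli occur at $y$. All other crosses of $Z$ near $y$ lie on the plaque through $y$, and have the same moduli. By second countability, the crosses of a fixed set $Z$ have only countably many moduli.

Now fix a countable base of relatively compact open subsets of $Y$. Between any $F_0$ and $W$ there is a finite union $F$ of closures of basic sets, and there are countably many such $F$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $A$ is a broom of modulus $\lambda$, then $\lambda\in\Lambda(C\setminus A,\FF_s)$ for every $s\in\Defor$.
\end{lemma}

\begin{proof}
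By Lemma \ref{lem:transversal}, after rescaling there is a foliated chart $T\times\{|q|<3\}$ centred at $o$ which meets $A$ exactly in a set $B\times\{0\}$. Here $B$ is the union of the projections of the four curves. Their tangent lines at the origin are coplanar with cross-ratio $\lambda$. Let $T'\subset T$ be a closed ball around the origin, fix $q_0$ with $|q_0|=1$, and put
$$y=(0,q_0),\qquad F_0=T'\times\{|q|=2\},\qquad W=T\times\{\tfrac32<|q|<\tfrac52\}.$$
Let $F_0\subset F\subset W$ be compact, and let $(w,q)$ be close to $y$. The leaf through $(w,q)$ in $C\setminus(A\cup F)$ cannot cross $F_0$, so it is contained in $\{w\}\times\{|q|\le2\}$. If $w\notin B$, this disc is a compact subset of $C\setminus A$. If $w\in B$, the leaf contains the segment $\{(w,\tau q):0<\tau\le1\}$, which is not relatively compact in $C\setminus A$. Hence $\mathcal E(F)$ coincides near $y$ with $\{w\in B\}$.
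\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $G$ is not confining, and let $s\in\Defor$. The gauge-equivalence class of $s$ contains continuum many sections with pairwise non-diffeomorphic characteristic foliations. They can be chosen to agree with $s$ on any given compact subset of $C$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ray} there is a horizontal ray. Discarding an initial segment, we may assume that it avoids the given compact set. For each $\lambda\in(0,1)$ complete it to a broom $A_\lambda$ of modulus $\lambda$ which also avoids this set. Proposition \ref{prop:excision} gives a section $s_\lambda$, gauge-equivalent to $s$ and equal to $s$ on the compact set, with $(C,\omega_{s_\lambda})\cong(C\setminus A_\lambda,\omega_s)$.

By Lemma \ref{lem:detect} we have $\lambda\in\Lambda(C,\FF_{s_\lambda})$. By Lemma \ref{lem:countable}, each diffeomorphism type therefore occurs among the $\FF_{s_\lambda}$ for only countably many $\lambda$.
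\end{proof}

\subsection{The criterion}

We combine Theorem \ref{thm:SZ} and Propositions \ref{prop:suff} and \ref{prop:nec}, using Remark \ref{rem:MC}. This gives the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a coisotropic submanifold of positive codimension in a symplectic manifold, and let $(U,\Omega)$ be a local model built from the complement $G$. The following are equivalent:
\begin{enumerate}
\item $G$ is confining.
\item Hamiltonian equivalence and gauge-equivalence coincide on $\Defor$.
\item Symplectic equivalence and extended gauge-equivalence coincide on $\Defor$.
\end{enumerate}
If these conditions fail, then every gauge-equivalence class contains continuum many sections, no two of which are symplectic equivalent.
\end{theorem}

In other words, the natural surjections from the Hamiltonian and symplectic moduli spaces to their Maurer--Cartan counterparts are either both bijective, or both have only fibres of the cardinality of the continuum. Which case occurs does not depend on the size of $U$.

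\begin{corollary}\label{cor:allG}
Let $C$ be connected and of positive codimension. The conditions of Theorem \ref{thm:main} hold for every choice of $G$ if and only if $C$ is compact or Lagrangian.
\end{corollary}

\begin{proof}
One direction is Example \ref{ex:confining}. If $C$ is neither compact nor Lagrangian, it contains a proper curve, $\dim C\geq3$, and $K$ has corank $2m\ge2$. By jet transversality \cite{H}, a generic proper curve is then a ray $\gamma$ that is nowhere tangent to $K$. Using a partition of unity, choose a projection $TC\to K$ that annihilates $\gamma'$ along $\gamma$. Its kernel is a complement which is not confining.
\end{proof}

\begin{remark}
Let $C$ be the product of a closed symplectic surface with $\RR$. By Example \ref{ex:confining} and Corollary \ref{cor:allG}, the identifications hold for some local models of $C$ and fail for others. This happens although the corresponding $L_\infty$-algebras are all isomorphic \cite{CS}.
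\end{remark}

\appendix
\section{Poisson isotopies}\label{app}

We now assume that $U$ is a tubular neighbourhood of the zero section in a vector bundle $\pi\colon E\to C$, and that $\Pi$ is a fibrewise entire Poisson structure on $U$ for which $C$ is coisotropic. Replacing ``symplectic'' by ``Poisson'' in Definition \ref{def:rel} gives the notions of {\bf Poisson equivalence} and extended gauge-equivalence. The appendix of \cite{SZ2} leaves open whether they agree for compact $C$.

\subsection{A counterexample}

On $\RR^4$, with coordinates $(u,v,y,p)$, consider the Poisson structure
$$\Pi_0=W\wedge\partial_p,\qquad W=u^2\partial_u+(v-yu)\,\partial_v .$$
It vanishes on the plane $\{u=v=0\}$.

\begin{theorem}\label{thm:poisson}
Let $C$ be any compact manifold, for instance a point. Equip $E=T^*C\times\RR^4$ with the product $\Pi$ of the canonical Poisson structure and $\Pi_0$, and let $U$ be any tubular neighbourhood of the zero section. For small $\tau\ne0$, the section with graph $C\times\{(0,0,\tau,0)\}$ is Poisson equivalent to the zero section, but not extended gauge-equivalent to it.
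\end{theorem}

\begin{proof}
Define
$$g(u)=\operatorname{Re}\int_0^{e^{i\pi/4}\infty}\frac{u\,e^{-\zeta}}{1-u\zeta}\,d\zeta .$$
On the path of integration we have $|1-u\zeta|\geq1/\sqrt2$ for all real $u$, so $g$ is smooth on $\RR$. Integration by parts gives $u^2g'=g-u$. Hence $\partial_y+g(u)\partial_v$ commutes with $W$ and with $\partial_p$, so it is a Poisson vector field. As $g(0)=0$, its flow carries the zero section to the given section through coisotropic graphs.

Now let $X$ be a Poisson vector field on $U$ that is real-analytic along the fibres. Fix a point of $T^*C$. The $\RR^4$-component of $X$ at this point,
$$a\,\partial_u+b\,\partial_v+c\,\partial_y+d\,\partial_p,$$
is an analytic Poisson vector field for $\Pi_0$. Apply it to the relations $\{u,p\}=u^2$, $\{y,p\}=0$ and $\{v,p\}=v-yu$, and restrict to $v=y=0$. This yields
$$2ua=u^2(\partial_ua+\partial_pd),\qquad u^2\partial_uc=0,\qquad b-uc=u^2\partial_ub .$$
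The first equation shows that $a=0$ at $u=0$. The second shows that $c$ is locally independent of $u$. The third then forces the Taylor series of $b$ in $u$ to be
$$c\,\sum_{n\ge1}(n-1)!\,u^n .$$
Since $b$ is analytic, we get $c=0$, and $b=0$ at $u=0$. Thus $X$ is tangent to $T^*C\times\{u=v=y=0\}$.

Finally, let $s_t$ solve \eqref{eq:gauge} with $s_0=0$ and with $X_t$ fibrewise entire and Poisson. As $C$ is compact, $\gr(s_t)$ is swept out by integral curves of $X_t$ starting on the zero section; compare \eqref{eq:Y}. So it is contained in $\{y=0\}$.
\end{proof}

\subsection{Submanifolds transverse to the symplectic leaves}

\begin{remark}
Let $L\subset TC\oplus T^*C$ be a Dirac structure for which $K=L\cap TC$ has constant rank. Choose a complement $G$ to $K$, and put $B=j^*\omega_{T^*C}$ on $E=K^*$. By \cite[Theorem 8.1]{CZ}, the Dirac structure
$$\{(Y,\ \pi^*\alpha+\iota_YB):(d\pi(Y),\alpha)\in L\}$$
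is, near the zero section, the graph $\{(\Pi^\sharp\xi,\xi)\}$ of a Poisson structure $\Pi$ for which $C$ is coisotropic. By Geudens \cite{Ge}, every coisotropic submanifold transverse to the symplectic leaves of a Poisson manifold has a neighbourhood of this form. Computing $\Pi$ amounts to inverting a matrix that is affine along the fibres. So $\Pi$ is fibrewise entire on a small enough tubular neighbourhood $U$, which we fix.
\end{remark}

\begin{proposition}\label{prop:dirac}
In this model, Poisson equivalence implies extended gauge-equivalence. If $G$ is confining, in particular if $C$ is compact, the two relations coincide, and so do Hamiltonian equivalence and gauge-equivalence.
\end{proposition}

\begin{proof}
Poisson vector fields are the one-cocycles of the cotangent Lie algebroid $T^*U$. Since $B$ is closed, this algebroid is isomorphic to the pull-back
$$\{(Y,l)\in TU\times L: d\pi(Y)=\varrho(l)\},$$
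where $\varrho$ is the anchor of $L$. We thus have Lie algebroid morphisms $\Phi(Y,l)=l$ and, for every section $s$, $I_s(l)=(ds(\varrho(l)),l)$. Let $s$ be coisotropic, and let $X$ be a Poisson vector field defined near its graph. Put $\mu=I_s^*X$ and $X'=\Phi^*\mu$. Then $X'$ is a Poisson vector field on all of $U$, with the following three properties.

First, $X-X'$ is tangent to $\gr(s)$. Indeed, a conormal vector $\xi$ has $\Pi^\sharp\xi$ tangent to the graph, so $I_s\Phi(\xi)=\xi$.

Second, $X'$ is fibrewise entire. To see this, write $\mu(y,\alpha)=\beta(y)+\alpha(Z)$ for a one-form $\beta$ and a vector field $Z$ on $C$. Lift $Z$ to a linear vector field $\tilde Z$ on $E$. Then
$$\xi(X')=(\pi^*\beta)(\Pi^\sharp\xi)+\xi(\tilde Z)-B(\Pi^\sharp\xi,\tilde Z),$$
and $\pi^*\beta$, $\tilde Z$ and $B$ are fibrewise polynomial.

Third, $d\pi(X')$ lies in $G$. Indeed, for $\kappa\in G^\circ$ we have $\pi^*\kappa=\iota_YB$ with $Y$ vertical, so $\Phi(\pi^*\kappa)=0$.

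The generator $X_t$ of a Poisson equivalence solves \eqref{eq:gauge} by \cite[Lemma 3.13]{SZ2}. The first two properties let us replace it by the fibrewise entire $X_t'$, which proves the first assertion. Hamiltonian equivalence implies gauge-equivalence by \cite[Proposition 3.18 and Appendix A]{SZ2}. For the converse implications, note that $X'=X$ when $X=X_{\pi^*f}$. By the first and third properties, the proof of Proposition \ref{prop:suff} now applies unchanged.
\end{proof}

\begin{remark}
We have proved that the confining condition is necessary only in the symplectic case. We do not give a necessary and sufficient condition for general fibrewise entire Poisson structures. By Theorem \ref{thm:poisson}, such a condition for Poisson isotopies would have to involve the analytic structure along the fibres.
\end{remark}

\end{document}
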